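\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\rev}{\mathsf{REV}}
\newcommand{\srev}{\mathsf{SREV}}
\newcommand{\brev}{\mathsf{BREV}}
\newcommand{\Sh}{\mathsf{S}}
\newcommand{\Bh}{\mathsf{B}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\title{A Short Proof of the $2.5$-Approximation\\ for Deterministic Multi-Item Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers $m$ items to one additive buyer whose values are independent.
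Giannakopoulos and Hahn recently proved that the optimal revenue ($\rev$) is at
most $2.5$ times the larger of the revenues from selling separately ($\srev$)
and from selling the grand bundle ($\brev$). Their proof combines a Lagrangian
dual construction on a grid with a finely tuned tail analysis that rests on
about a dozen numerically evaluated integrals.

We give a short, self-contained proof of this theorem, in the form
$\rev\le 1.05\cdot\srev+1.45\cdot\brev$. The dual construction is replaced by a
pointwise bound on the buyer's payment, valid for arbitrary distributions. The
tail analysis is replaced by a decomposition into levels, each of which is
controlled by one value of the Laplace transform of the bundle's value. The
constant then comes from a nine-term sum of elementary numbers. We also recover
the accompanying bounds $\rev\le H_m\cdot\srev$ and $\rev\le(m+1)\cdot\brev$.
\end{abstract}

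\section{Introduction}

A posted price is the best way to sell one item to one buyer~\cite{Mye81}. With
several items no comparable description is available, and an optimal auction may
need a continuum of lotteries even when the values are additive and
independent~\cite{DDT17}. It is therefore natural to ask how much the seller
loses by pricing every item on its own, or by pricing only the bundle of all
items. Each of these auctions can be far from optimal, but the better of the two
is always within a constant factor~\cite{BILW20}. The best known factor is
$2.5$, due to Giannakopoulos and Hahn~\cite{GH26}. The purpose of this paper is
to give a proof of their theorem that can be checked in full by hand.

\subsection{Related Work}

\paragraph{Simple mechanisms}
The comparison of $\rev$ with $\srev$ and $\brev$ goes back to Hart and
Nisan~\cite{HN17}. Using the core--tail decomposition of Li and
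Yao~\cite{LY13}, Babaioff, Immorlica, Lucier and Weinberg~\cite{BILW20} proved
$\rev\le6\max\{\srev,\brev\}$, and Ma and Simchi-Levi~\cite{MS21} lowered the
factor to $5.2$. Cai, Devanur and Weinberg~\cite{CDW21} recast such arguments as
duality. Their decomposition bounds $\rev$ by $\srev$ plus the expected value of
all items other than the buyer's favourite.

Three papers improved the factor in 2026. Cai et al.~\cite{Cai26} obtained
$3.52$. Huang~\cite{Hua26} gave a short proof, by tensorization of entropy, of
$\rev\le\srev+\frac{\pi^2}{6}\brev$, and hence of the factor $2.645$.
Giannakopoulos and Hahn~\cite{GH26} reached $2.5$, and we know of no other proof
of that bound. The best lower bound rose from $2$~\cite{Rub16} to
$2.11$~\cite{Hua26} and then to $2.19$~\cite{GH26}.

\paragraph{Selling separately and grand bundling}
Taken alone, the two auctions have worst-case ratios $\Theta(\log m)$ and
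$\Theta(m)$, respectively~\cite{HN17,LY13}. The explicit bounds $H_m$ and $m+1$
below are from~\cite{GH26}.

\subsection{Our Results and Techniques}

We prove the following statement, which is Theorem~1.1 of~\cite{GH26}. Here
$H_m=\sum_{k=1}^m1/k$.

\begin{theorem}[Independent Items]\label{th:main}
For one additive buyer and $m$ items with independent nonnegative values,
\[
\rev\le\min\bigl\{2.5\cdot\max\{\srev,\brev\},\;H_m\cdot\srev,\;(m+1)\cdot\brev\bigr\}.
\]
\end{theorem}

The three bounds are Propositions~\ref{prop:max}, \ref{prop:separate}
and~\ref{prop:bundle}. Almost all of the difficulty lies in the first.

\paragraph{The master inequality}
Like~\cite{GH26}, we start from their \emph{master inequality}, which caps each
value and bounds $\rev$ in terms of the excesses over the caps. They derive it
by constructing Lagrange multipliers for a nonlinear program on a grid, and then
pass to the limit. In Section~\ref{sec:master} we derive it directly from the
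convexity of the buyer's utility, with no discretization or boundedness
assumption. We keep their case distinction between prices above and below the
cap. Restricting the utility to coordinate lines is a standard
device~\cite{HN17,Hua26}, and singling out a favourite item is the idea behind
the decomposition of~\cite{CDW21}.

\paragraph{One level at a time}
Let $\Lambda(t)$ be the expected number of items whose excess is larger than
$t$. For suitable caps, the master inequality gives
\[
\rev\le\srev+\int_0^\infty\bigl(\Lambda(t)-1+e^{-\Lambda(t)}\bigr)\dd t .
\]
In~\cite[Claim~4.7]{GH26} this integral is split among the items by Jensen's
inequality, with implicitly defined weights. Each piece is compared with a tuned
mixture of two exponentials, and the resulting inequality is verified by
numerical integration on three ranges of the cap.

We split the integral by \emph{levels} instead. It is an average, over
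$\ell>0$, of the area between the graph of $\Lambda$ and the horizontal line at
height $\ell$. This area equals $\int_0^T\Lambda-\ell T$, where $T$ is the point
at which the graph crosses the line. The key step is
Lemma~\ref{lem:laplace}: up to an error of $0.03\cdot\srev$, the quantity
$\int_0^T\Lambda$ is bounded by the Laplace transform of the bundle's value at
the single point $5/(4T)$. The bound is additive over the items and holds
uniformly in their caps, so no weights and no ranges of caps are needed.
Lemma~\ref{lem:bundle} then bounds the transform in terms of $\brev$, in such a
way that $T$ cancels. What remains is one explicit integral, which a trapezoid
sum bounds from above.

Several ingredients of this analysis are taken from earlier work. The
tail-integral bound displayed above is due to~\cite{Cai26} without caps and
to~\cite{GH26} with caps. The choice of caps, the comparison of Laplace
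transforms with an equal-revenue distribution, and the use of Chebyshev's
integral inequality below the cap appear in~\cite[Lemma~4.5]{GH26}. The two
computations in Section~\ref{sec:alone} are theirs, and we repeat them to keep
the proof complete. The new elements are the decomposition into levels,
Lemma~\ref{lem:laplace}, and the elementary estimate of Lemma~\ref{lem:bundle}.

\paragraph{Scope}
We reach the factor $2.5$ through $\rev\le1.05\cdot\srev+1.45\cdot\brev$,
whereas \cite{GH26} reach it through $\rev\le\frac76\srev+\frac43\brev$. The
first inequality is stronger when $\srev>\brev$ and the second when
$\srev<\brev$. We do not treat the separate theorems of~\cite{GH26} on iid
items, or their lower bound.

\section{Model and Notation}

The buyer's values $\bm X=(X_1,\dots,X_m)$ are independent nonnegative random
variables, and $\bar X=\sum_jX_j$. We write $(x)_+=\max\{x,0\}$, and
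$\bm x_{-j}$ for the vector $\bm x$ without its $j$-th coordinate.

\subsection{Selling Mechanisms}

Let $\bm V\subseteq\R_+^m$ be a set that contains $\bm X$ almost surely. A
mechanism is a pair of measurable maps, an allocation $\bm a:\bm V\to[0,1]^m$
and a payment $p:\bm V\to\R$. It is \emph{truthful} if
\[
\bm a(\bm x)\cdot\bm x-p(\bm x)\ge\max\{0,\;\bm a(\bm b)\cdot\bm x-p(\bm b)\}
\qquad\text{for all }\bm x,\bm b\in\bm V .
\]
The optimal revenue $\rev$ is the supremum of $\E[p(\bm X)]$ over truthful
mechanisms.

\subsection{Simple Deterministic Auctions}

The best posted prices for item $j$, for all items separately, and for the grand
bundle earn
\[
r_j=\sup_{t\ge0}t\Prob[X_j\ge t],\qquad
\Sh=\srev=\sum_{j=1}^mr_j,\qquad
\Bh=\brev=\sup_{t\ge0}t\Prob[\bar X\ge t].
\]
Clearly $r_j\le\Bh$, and a union bound gives $\Bh\le m\Sh$.
Theorem~\ref{th:main} is trivial if $\Sh=0$, when all values vanish, and if
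$\Sh=\infty$, when $\Bh=\infty$ too. So we assume $0<\Sh,\Bh<\infty$.

\section{The Master Inequality: A Direct Proof}\label{sec:master}

\begin{proposition}[Master Inequality, {\cite[Proposition~3.1]{GH26}}]\label{prop:master}
For any caps $c_1,\dots,c_m\in[0,\infty]$, let $Z_j=\min\{X_j,c_j\}$ and
$Y_j=(X_j-c_j)_+$. Then
\[
\rev\le\sum_{j=1}^m\max\{r_j,\E[Z_j]\}+N,
\qquad\text{where}\quad
N=\E\Bigl[\sum_{j=1}^mY_j-\max_jY_j\Bigr].
\]
\end{proposition}

\begin{proof}
Fix a truthful mechanism, and for $\bm x\in\R_+^m$ put
$u(\bm x)=\sup_{\bm b\in\bm V}(\bm a(\bm b)\cdot\bm x-p(\bm b))_+$. This
function is nonnegative and convex, and it is nondecreasing and $1$-Lipschitz in
each coordinate. On $\bm V$ it equals $\bm a(\bm x)\cdot\bm x-p(\bm x)$, and
there its right partial derivatives satisfy $\partial_ju\ge a_j$.

For fixed $\bm x_{-j}$, the map $x_j\mapsto\partial_ju(\bm x)$ is nondecreasing
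and right-continuous, with values in $[0,1]$. It is therefore the distribution
function of a measure $\mu_j$ on $\R_+$ of mass at most one, which depends only
on $\bm x_{-j}$. We think of $\mu_j$ as a random price $\pi$ for item $j$. Then
\[
x_j\,\partial_ju(\bm x)=\int_{[0,x_j]}x_j\dd\mu_j(\pi),\qquad
u(\bm x)-u(0,\bm x_{-j})=\int_{[0,x_j]}(x_j-\pi)\dd\mu_j(\pi).
\]
Let $y_j=(x_j-c_j)_+$. Set $w_j=1$ for the first index that maximizes $y_j$, and
$w_j=0$ for all other indices. Since $u\ge0$, we have
$u(\bm x)\ge\sum_jw_j\bigl(u(\bm x)-u(0,\bm x_{-j})\bigr)$. So for
$\bm x\in\bm V$,
\[
p(\bm x)\le\sum_jx_j\,\partial_ju(\bm x)-u(\bm x)
\le\sum_j\int_{[0,x_j]}\bigl(w_j\pi+(1-w_j)x_j\bigr)\dd\mu_j(\pi).
\]
Define
\[
\theta_j(\pi,x_j)=
\begin{cases}
\pi\cdot\mathbf 1\{x_j\ge\pi\},&\text{if }\pi\ge c_j,\\
\min\{x_j,c_j\},&\text{if }\pi<c_j.
\end{cases}
\]
When $\pi\le x_j$, both $\pi$ and $x_j-y_j=\min\{x_j,c_j\}$ are at most
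$\theta_j(\pi,x_j)$. The last integrand is thus at most
$\theta_j(\pi,x_j)+(1-w_j)y_j$, and
\[
p(\bm x)\le\sum_j\int_{\R_+}\theta_j(\pi,x_j)\dd\mu_j(\pi)+\sum_jy_j-\max_jy_j .
\]
For every $\pi$ we have $\E[\theta_j(\pi,X_j)]\le\max\{r_j,\E[Z_j]\}$. As
$\mu_j$ is determined by $\bm X_{-j}$, which is independent of $X_j$, the $j$-th
integral has expectation at most $\max\{r_j,\E[Z_j]\}$.
\end{proof}

\section{Approximation Ratios of Simple Deterministic Auctions}

Given the caps, write $\Lambda_j(t)=\Prob[Y_j>t]$ and
$\Lambda(t)=\sum_j\Lambda_j(t)$ for $t>0$. These functions are nonincreasing,
and the definition of $r_j$ gives
\begin{equation}\label{eq:tails}
\Lambda_j(t)\le\frac{r_j}{c_j+t},\qquad\Lambda(t)\le\frac{\Sh}{t}.
\end{equation}
Since $\sum_jY_j-\max_jY_j=\int_0^\infty\bigl(\sum_j\mathbf 1\{Y_j>t\}-\mathbf
1\{\max_jY_j>t\}\bigr)\dd t$, independence gives
\begin{equation}\label{eq:N}
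N=\int_0^\infty\Bigl(\Lambda(t)-1+\prod_j\bigl(1-\Lambda_j(t)\bigr)\Bigr)\dd t .
\end{equation}

\subsection{Grand Bundling and Selling Separately}\label{sec:alone}

The two arguments in this subsection follow~\cite[Propositions~4.2
and~4.3]{GH26}.

\begin{proposition}\label{prop:bundle}
$\rev\le(m+1-H_{1/m})\,\Bh$, where
$H_{1/m}=\int_0^1\frac{1-(1-x)^{1/m}}{x}\dd x>0$.
\end{proposition}

\begin{proof}
Take $c_j=\Bh$ for all $j$, so that $\rev\le m\Bh+N$. Let
\[
x(t)=1-\prod_j(1-\Lambda_j(t))=\Prob\bigl[\max_jX_j>\Bh+t\bigr]\le\frac{\Bh}{\Bh+t}.
\]
By the AM--GM inequality, the integrand of~\eqref{eq:N} is at most $\xi(x(t))$,
where $\xi(x)=m-m(1-x)^{1/m}-x$ is nondecreasing. Substituting
$x=\Bh/(\Bh+t)$ and integrating by parts,
\[
\frac N\Bh\le\int_0^1\frac{\xi(x)}{x^2}\dd x
=1-m+\int_0^1\Bigl((1-x)^{1/m-1}-\frac{1-(1-x)^{1/m}}{x}\Bigr)\dd x=1-H_{1/m}.
\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:separate}
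$\rev\le H_m\,\Sh$.
\end{proposition}

\begin{proof}
Take $c_j=r_j$, so that $\rev\le\Sh+N$, and let $\bar r=\Sh/m$.
By~\eqref{eq:tails} and the concavity of $r\mapsto r/(r+t)$, we have
$\Lambda(t)/m\le\bar r/(\bar r+t)$. By the AM--GM inequality, the integrand
of~\eqref{eq:N} is at most $\eta(\Lambda(t)/m)$, where
\[
\eta(x)=mx-1+(1-x)^m=x\sum_{k=1}^{m-1}\bigl(1-(1-x)^k\bigr)
\]
is nondecreasing on $[0,1]$. Hence
$N\le\bar r\int_0^1\eta(x)x^{-2}\dd x=\bar r\sum_{k=1}^{m-1}H_k=(H_m-1)\,\Sh$.
\end{proof}

\subsection{The Better of the Two}

From now on we choose $c_j\in[0,\infty]$ so that $\E[Z_j]=r_j$. This is possible
because $\E[\min\{X_j,c\}]$ varies continuously from $0$ to $\E[X_j]\ge r_j$.
Proposition~\ref{prop:master} then reads $\rev\le\Sh+N$.

The first lemma relates the excesses to the Laplace transform of the bundle's
value.

\begin{lemma}\label{lem:laplace}
Let $T>0$ and $\lambda=5/(4T)$. Then
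\[
\int_0^T\Lambda(t)\dd t\le-\frac1\lambda\ln\E\bigl[e^{-\lambda\bar X}\bigr]+0.03\,\Sh .
\]
\end{lemma}

\begin{proof}
Let $g(v)=(1-e^{-v})/v=\int_0^1e^{-vt}\dd t$. We first show that
\begin{equation}\label{eq:g}
\int_v^{v+5/4}g(t)\dd t\le g(v)+0.03\qquad\text{for all }v>0 .
\end{equation}
The function $g$ is decreasing, and $g(v)\ge e^{-v/2}$ by Jensen's inequality.
From $vg=1-e^{-v}$ and $-vg'=g-e^{-v}$ we get
\[
v\bigl(-(1+g)g'-g^2\bigr)=g^2-e^{-v}\ge0,
\qquad\text{that is,}\qquad (1/g)'\ge\frac1{1+g}.
\]
With $\gamma=g(v)$, it follows that $1/g(v+t)\ge1/\gamma+t/(1+\gamma)$ for
$t\ge0$. The integral in~\eqref{eq:g} is therefore at most
$(1+\gamma)\ln(1+\frac54y)$, where $y=\gamma/(1+\gamma)$. The tangent to the
logarithm at $\frac{125}{97}$, together with $\ln\frac{125}{97}<0.254$, gives
\[
\ln\bigl(1+\tfrac54y\bigr)\le\ln\tfrac{125}{97}-0.224+0.97y<0.03+0.97y .
\]
Multiplying by $1+\gamma$ yields $\gamma+0.03$, which proves~\eqref{eq:g}.

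Now fix an item $j$ and let $h(x)=\Prob[X_j>x]$. We claim that
\begin{equation}\label{eq:item}
\int_0^T\Lambda_j(t)\dd t\le\int_0^\infty e^{-\lambda x}h(x)\dd x+0.03\,r_j .
\end{equation}
If $r_j=0$ or $c_j=\infty$, the left side is zero. Otherwise $c=c_j$ is positive
and finite, and the left side is $\int_c^{c+T}h$. Above the cap we use
$h(x)\le r_j/x$:
\[
\int_c^{c+T}(1-e^{-\lambda x})h(x)\dd x\le r_j\int_{\lambda c}^{\lambda c+5/4}g(t)\dd t .
\]
Below the cap we use $\int_0^ch=\E[Z_j]=r_j$. Both $e^{-\lambda x}$ and $h(x)$
are nonincreasing, so the average of their product over $[0,c]$ is at least the
product of their averages (Chebyshev's integral inequality):
\[
\int_0^ce^{-\lambda x}h(x)\dd x\ge r_j\,g(\lambda c).
\]
Subtracting the two estimates and applying~\eqref{eq:g} gives
$\int_c^{c+T}h-\int_0^{c+T}e^{-\lambda x}h\le0.03\,r_j$, and~\eqref{eq:item}
follows. Finally,
\[
\int_0^\infty e^{-\lambda x}h(x)\dd x=\frac{1-\E[e^{-\lambda X_j}]}{\lambda}
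\le-\frac1\lambda\ln\E[e^{-\lambda X_j}] .
\]
Summing~\eqref{eq:item} over the independent items proves the lemma.
\end{proof}

The second lemma bounds the Laplace transform by the bundling revenue. For
$0<z<1$ define
\begin{equation}\label{eq:DA}
D(z)=\frac{2\bigl(-\ln(1-z)-z\bigr)}{z^2}=\sum_{n\ge0}\frac{2z^n}{n+2},\qquad
A(z)=\frac{(1-z)^2}{2}\bigl(D(z)+D(1-z)\bigr),
\end{equation}
and set $D(0)=1$.

\begin{lemma}\label{lem:bundle}
For all $\lambda>0$ and $0<z<1$,
\[
-\ln\E\bigl[e^{-\lambda\bar X}\bigr]\le\lambda\Bh\,D(z)+A(z).
\]
\end{lemma}

\begin{proof}
Since $\Prob[\bar X>t]\le\min\{1,\Bh/t\}$, the variable $\bar X$ is
stochastically dominated by $\Bh/v^2$, where $v$ has density $2v$ on $(0,1)$.
Let $s=1-z$. We discard the range $v<s$ and substitute $v=s+zw$:
\[
\E\bigl[e^{-\lambda\bar X}\bigr]\ge\int_s^1e^{-\lambda\Bh/v^2}\,2v\dd v
=\int_0^1\frac{zv}{w}\,e^{-\lambda\Bh/v^2}\;2w\dd w .
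\]
Jensen's inequality for the probability density $2w$ gives
\[
-\ln\E\bigl[e^{-\lambda\bar X}\bigr]\le
\lambda\Bh\int_0^1\frac{2w}{(s+zw)^2}\dd w-\ln z-\int_0^12w\ln\frac{s+zw}{w}\dd w .
\]
The first integral is $D(z)$. Integration by parts shows that the second is
$\frac sz+\frac{s^2}{z^2}\ln s$. By~\eqref{eq:DA},
$-\ln z-\frac sz-\frac{s^2}{z^2}\ln s=A(z)$.
\end{proof}

The last step is an instance of the Gibbs variational inequality: $A(z)$ is the
relative entropy, with respect to the equal-revenue distribution, of a test
distribution with mean $\Bh D(z)$. Differentiating the last expression for $A$
gives
\begin{equation}\label{eq:Aprime}
A'(z)=-\frac{(1-z)D(z)}{z}.
\end{equation}
So $A$ is strictly decreasing, and $A(z)\to\infty$ as $z\to0$.

\begin{proposition}\label{prop:max}
$\rev\le1.05\,\Sh+1.45\,\Bh\le2.5\max\{\Sh,\Bh\}$.
\end{proposition}

\begin{proof}
For a level $\ell>0$, let $R(\ell)=\int_0^\infty(\Lambda(t)-\ell)_+\dd t$. In
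\eqref{eq:N} we have $\prod_j(1-\Lambda_j)\le e^{-\Lambda}$. Together with the
identity $x-1+e^{-x}=\int_0^\infty(x-\ell)_+e^{-\ell}\dd\ell$, this gives
\begin{equation}\label{eq:levels}
N\le\int_0^\infty R(\ell)\,e^{-\ell}\dd\ell .
\end{equation}
The set $\{t>0:\Lambda(t)>\ell\}$ is an initial interval. Its length $T(\ell)$
is at most $\Sh/\ell$ by~\eqref{eq:tails}, and
\[
R(\ell)=\int_0^{T(\ell)}\Lambda(t)\dd t-\ell\,T(\ell).
\]

Put $\alpha(z)=\frac45A(z)$, and consider a level $\ell=\alpha(z)$. If
$T=T(\ell)>0$, then Lemmas~\ref{lem:laplace} and~\ref{lem:bundle} with
$1/\lambda=\frac45T$ give $\int_0^T\Lambda\le\Bh D(z)+\ell T+0.03\,\Sh$. The
term $\ell T$ cancels, and so
\begin{equation}\label{eq:R}
R(\alpha(z))\le\Bh\,D(z)+0.03\,\Sh .
\end{equation}
This also holds if $T=0$, since then $R(\ell)=0$.

We use~\eqref{eq:R} for the levels $\ell\ge\ell_0$, where $\ell_0=\alpha(0.9)$.
For $\ell<\ell_0$ we have
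\[
R(\ell)-R(\ell_0)=\int_\ell^{\ell_0}T(\ell')\dd\ell'\le\Sh\ln(\ell_0/\ell),
\qquad\text{and}\qquad\int_0^{\ell_0}\ln(\ell_0/\ell)\dd\ell=\ell_0 .
\]
Let $L$ be an exponential random variable with mean one, and let
$\zeta=\alpha^{-1}(\max\{L,\ell_0\})\in(0,0.9]$. Then~\eqref{eq:levels}
and~\eqref{eq:R} give
\[
N\le\E\bigl[R(\alpha(\zeta))\bigr]+\ell_0\,\Sh\le\Bh\cdot\E[D(\zeta)]+(0.03+\ell_0)\,\Sh .
\]
For $z<0.9$ we have $\Prob[\zeta>z]=1-e^{-\alpha(z)}$. Hence $\E[D(\zeta)]=1+I$,
where
\[
I=\int_0^{0.9}\bigl(1-e^{-\alpha(z)}\bigr)D'(z)\dd z .
\]

\begin{claim}\label{claim:numbers}
$\ell_0<0.02$ and $I<0.45$.
\end{claim}

These two constants do not depend on the instance; we check the claim in
Appendix~\ref{app:claim}. It gives $N\le0.05\,\Sh+1.45\,\Bh$, and
$\rev\le\Sh+N$ completes the proof.
\end{proof}

\section{Conclusion}

The factor $2.5$ follows from a pointwise bound on payments and one estimate of
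a Laplace transform per level. The same scheme also explains Huang's constant.
With $\lambda=1/T$, Lemma~\ref{lem:laplace} holds without an error term, because
$g$ is decreasing. If in Lemma~\ref{lem:bundle} we simply condition the
equal-revenue distribution on its lowest $z$-fraction, then~\eqref{eq:R} becomes
$R(-\ln z)\le-\Bh\ln(1-z)/z$, and integrating gives $N\le\frac{\pi^2}{6}\Bh$. The
improvement to $2.5$ thus has two sources: a larger $\lambda$, which the caps
make almost free, and a test distribution whose density tapers to zero. The
exact ratio of $\rev$ to $\max\{\srev,\brev\}$ remains open.

\appendix
\section{Proof of Claim~\ref{claim:numbers}}\label{app:claim}

Let $Q(z)=1-e^{-\alpha(z)}$, extended continuously by $Q(0)=1$, so that
$I=\int Q\dd D$ over $0\le z\le0.9$. We first show that $Q$ is a convex function
of $D$. By~\eqref{eq:Aprime},
\[
-\frac{\mathrm dQ}{\mathrm dD}=\frac45\cdot\frac{e^{-\alpha(z)}}{z}\cdot(1-z)D(z)\cdot\frac1{D'(z)} .
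\]
Each of the three nonconstant factors is positive and decreasing in $z$. For
$1/D'$ this is clear from the series in~\eqref{eq:DA}. The same series gives
\[
(1-z)D(z)=1-\sum_{n\ge1}\frac{2z^n}{(n+1)(n+2)},
\]
which is decreasing and at most one. The logarithmic derivative of
$e^{-\alpha(z)}/z$ is $\bigl(\frac45(1-z)D(z)-1\bigr)/z$, which is therefore
negative.

By convexity, the trapezoid rule bounds $I$ from above. With $D_k=D(k/10)$ and
$Q_k=Q(k/10)$,
\[
I\le\sum_{k=1}^9(D_k-D_{k-1})\,\frac{Q_{k-1}+Q_k}{2}.
\]
Since $(Q_k)$ is decreasing and $(D_k)$ is increasing, this sum can only grow if
we round up first $D_1,\dots,D_9$ and then $Q_1,\dots,Q_9$. In the table below,
the columns $D$, $A$ and $Q$ contain the values given by~\eqref{eq:DA}, rounded
up. The last column contains the terms of the sum, computed from the rounded
entries and rounded up again.

\begin{center}
\begin{tabular}{ccccc}
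\toprule
$z$ & $D(z)$ & $A(z)$ & $Q(z)=1-e^{-0.8A(z)}$ & term\\
\midrule
$0$   & $1$      & $\infty$  & $1$      & \\
$0.1$ & $1.0722$ & $1.83679$ & $0.7700$ & $0.0639$\\
$0.2$ & $1.1572$ & $1.17974$ & $0.6109$ & $0.0587$\\
$0.3$ & $1.2595$ & $0.81254$ & $0.4780$ & $0.0557$\\
$0.4$ & $1.3854$ & $0.56565$ & $0.3640$ & $0.0531$\\
$0.5$ & $1.5452$ & $0.38630$ & $0.2659$ & $0.0504$\\
$0.6$ & $1.7572$ & $0.25140$ & $0.1822$ & $0.0475$\\
$0.7$ & $2.0571$ & $0.14925$ & $0.1126$ & $0.0443$\\
$0.8$ & $2.5295$ & $0.07374$ & $0.0573$ & $0.0402$\\
$0.9$ & $3.4632$ & $0.02268$ & $0.0180$ & $0.0352$\\
\midrule
total & & & & $0.4490$\\
\bottomrule
\end{tabular}
\end{center}

Thus $I\le0.449<0.45$, and $\ell_0=0.8\,A(0.9)<0.019$. \qed

\begin{thebibliography}{BILW20}

\bibitem[BILW20]{BILW20}
M.~Babaioff, N.~Immorlica, B.~Lucier and S.~M. Weinberg.
A simple and approximately optimal mechanism for an additive buyer.
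\emph{Journal of the ACM} 67(4), 2020.

\bibitem[Cai+26]{Cai26}
Cai et al.
Preprint on revenue guarantees for separate selling and bundling, 2026.
Cited as described in~\cite{GH26} and~\cite{Hua26}.

\bibitem[CDW21]{CDW21}
Y.~Cai, N.~R. Devanur and S.~M. Weinberg.
A duality-based unified approach to Bayesian mechanism design.
\emph{SIAM Journal on Computing} 50(3), 2021. Preliminary version in STOC 2016.

\bibitem[DDT17]{DDT17}
C.~Daskalakis, A.~Deckelbaum and C.~Tzamos.
Strong duality for a multiple-good monopolist.
\emph{Econometrica} 85(3), 2017.

\bibitem[GH26]{GH26}
Y.~Giannakopoulos and J.~Hahn.
On the power of determinism in multi-item auctions.
arXiv:2609.35711, version dated November 3, 2026.

\bibitem[HN17]{HN17}
S.~Hart and N.~Nisan.
Approximate revenue maximization with multiple items.
\emph{Journal of Economic Theory} 172, 2017.

\bibitem[Hua26]{Hua26}
Y.~Huang.
A Bulow--Klemperer theorem for bundling and improved approximation bounds for
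simple auctions. arXiv:2610.24973, 2026.

\bibitem[LY13]{LY13}
X.~Li and A.~C.-C. Yao.
On revenue maximization for selling multiple independently distributed items.
\emph{Proceedings of the National Academy of Sciences} 110(28), 2013.

\bibitem[MS21]{MS21}
W.~Ma and D.~Simchi-Levi.
Reaping the benefits of bundling under high production costs.
\emph{AISTATS}, 2021. arXiv:1512.02300.

\bibitem[Mye81]{Mye81}
R.~B. Myerson.
Optimal auction design.
\emph{Mathematics of Operations Research} 6(1), 1981.

\bibitem[Rub16]{Rub16}
A.~Rubinstein.
On the computational complexity of optimal simple mechanisms.
\emph{ITCS}, 2016.

\end{thebibliography}
\end{document}
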